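\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tT}{\widetilde{\Theta}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
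\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Dynamic Radon data determine an unknown non-rigid motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study X-ray tomography of an unknown object which undergoes an unknown smooth deformation while one projection per time instance is recorded. We prove that, for a generic object of bounded variation, the data determine the projected trajectories of all particles. The motion has no parametric form and is restricted only by a Bolker condition. The result holds for parallel, fan and cone beams, and for arbitrarily short scans. If an arbitrarily small random texture is added to any object, the determination is almost surely H\"older stable with every exponent below one. No exponent above one is possible. When the corresponding transforms with known motion are injective, one scan completely determines an incompressible flow in a container and the density it carries. We also show that roughness of the object is necessary, and that total variation cannot be replaced by an $L^2$-Sobolev norm in the uniqueness theorem.
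\end{abstract}

\section{Introduction}

A CT scanner records its projections one after another. If the specimen deforms during the scan, different projections show different objects, and a standard reconstruction is blurred and streaked.

When the deformation is known, the data are integrals of a fixed reference object over a family of curves, and the theory is well developed. There are exact reconstruction methods for affine and related motions \cite{DRG,Hahn14} and approximate ones for general motions \cite{Kat}. Hahn and Quinto \cite{HQ} characterized, under the Bolker assumption, the singularities that are detected and those that a reconstruction can add. Injectivity and stability are known for analytic and for generic models \cite{FSU,Rab}.

In practice, the deformation is not known and must be estimated from the same data as the object. The outlook of \cite{HQ} points to this problem and asks for criteria that separate the effects of a wrong motion model from those of missing data. Many estimation methods exist. Katsevich, Silver and Zamyatin \cite{KSZ} minimize an empirical measure of image clutter, Hahn \cite{Hahn17} combines estimation with compensation, and Burger et al.\ \cite{Burger} minimize a joint total variation functional and prove that minimizers exist. The question underlying all of these methods is whether the data determine the motion at all.

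The uniqueness theorems known to us concern motions with finitely many degrees of freedom at each time. Basu and Bresler \cite{BB} treat unknown view angles of a generic planar object, and Elbau and Schmutz \cite{ES} treat the rotation of a generic rigid body. Related work considers finitely many rigid Gaussian particles \cite{BOY}, or an operator from a known subspace acting on isolated spikes \cite{DW}. For general deformations, counting variables suggests a negative answer. In the plane, the data depend on two variables, while the projected motion is a function of three.

We show that the answer is nevertheless positive. For a generic object of bounded variation, every other object of bounded variation and every other smooth motion which explain the data have the same projected trajectories, up to a relabelling of the particles (Theorem \ref{thm:generic}). Both motions are required to satisfy a Bolker condition, and nothing else is assumed about them. For an explicit class of bounded objects, the projected motion depends on the data in an almost Lipschitz way (Theorem \ref{thm:stability}). Under injectivity of the transforms with known motion, we then recover the object for mass preserving motions in parallel geometry, and both the object and the entire flow for incompressible motions in a container. For compressible motions that preserve intensities, we recover the integration curves, but we make no claim about the weight on them.

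The mechanism is as follows. Reconstruction with a wrong motion applies to the object a Fourier integral operator which is not a change of variables. Such operators are bounded on $L^2$ but lose derivatives on $L^1$; see \cite{SSS}. The observation that a wrong motion spreads singularities, and that this can be used for estimation, appears in \cite{KSZ}. The principle that a sparse signal identifies an unknown filter is familiar from minimum entropy deconvolution \cite{Don}, and a single random source replaces many measurements in \cite{HLO}. What has to be proved here is that \emph{one} object exposes \emph{all} wrong motions at once, although the competing object is arbitrary. We do this by combining three oscillatory integral estimates with a concentration inequality that is uniform over the motions.

Section \ref{sec:basis} describes the model. Section \ref{sec:scale} states the main estimate, for objects textured at a single scale. In Section \ref{sec:unique} we deduce uniqueness and stability, and Section \ref{sec:examples} shows the limits of these results. The main estimate is proved in the appendix.

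\section{Mathematical basis}\label{sec:basis}

Throughout, $n\ge2$, $\Omega\subset\R^n$ is bounded, open and convex, and $I=[0,T]$ is the time interval. The number $T>0$ may be arbitrarily small. A function on a closed set is called smooth if it extends smoothly to a neighborhood. The $C^m$ norm is the supremum of the operator norms of the derivatives of order at most $m$.

\subsection{The model for an unknown motion}

As in \cite{HQ}, the motion is a family of diffeomorphisms $\Gamma_t$, and the particle with reference position $x$ is located at $\Gamma_t^{-1}x$ at time $t$. The scanner is a family of submersions $\pi_t$ into the detector $\R^{n-1}$, whose fibers are the rays. The particle is therefore seen at
\[H(t,x)=\pi_t(\Gamma_t^{-1}x).\]
We call $t\mapsto H(t,x)$ its \emph{track}. The data of a reference object $f$ are the function $\cR f=\cR_{H,w}f$ on $I\times\R^{n-1}$ defined by
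\begin{equation}\label{eq:R}
\langle\cR f,\phi\rangle=\int_I\int f(x)\,w(t,x)\,\phi(t,H(t,x))\md x\md t ,
\end{equation}
where $w$ is a positive weight and the pairing is bilinear. For $n=2$, $\theta(t)=(\cos t,\sin t)$, $\pi_t(x)=x\cdot\theta(t)$ and $w=|\det D\Gamma_t^{-1}|$, this is the operator of \cite{HQ}. Parallel beams and a mass preserving motion give $w=1$. Divergent beams contribute a further positive factor to $w$.

We regard both $H$ and $w$ as unknown, so an unknown scanner geometry is included. Write $H_1$ for the first component of $H$.

\begin{hypothesis}\label{hyp}
The functions $H$ and $w>0$ are smooth on $I\times\Ob$, and for each $t\in I$ the map
\[\Theta_t:\Ob\to\R^n,\qquad \Theta_t(x)=\big(H(t,x),\,\partial_tH_1(t,x)\big),\]
is an injective immersion. Such a pair $(H,w)$ is called an \emph{admissible model}.
\end{hypothesis}

For $n=2$, these are the two conditions which yield the Bolker assumption in \cite[Section 3]{HQ}. They say that two particles on the same ray have different horizontal velocities on the detector. We do not assume that all singularities are visible.

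\begin{example}
Let a cone beam source move on the circle or helix $(R\theta(t),ct)\in\R^3$, and let $\Ob$ lie inside the cylinder $|x'|<R$, where $x=(x',x_3)$. Put $\theta^\perp=\partial_t\theta$. For a static object and a flat detector,
\[H(t,x)=\frac{(x'\cdot\theta^\perp,\ x_3-ct)}{R-x'\cdot\theta},\qquad
\partial_tH_1=1+H_1^2-\frac{R}{R-x'\cdot\theta}.\]
Thus $\Theta_t(x)$ determines $x$ smoothly, and Hypothesis \ref{hyp} holds. Omitting $x_3$ gives the fan beam case. The hypothesis is open in the $C^2$ topology, so it allows every sufficiently small deformation. It does not require the deformation to be small.
\end{example}

For $L\ge1$ let $D=D_L=\{x:\dist(x,\Omega)\le1/L\}$. We denote by $\cM^m_L$ the set of models that are smooth on $I\times D$ and satisfy there
\begin{equation}\label{eq:class}
\|H\|_{C^m}\le L,\qquad \|w\|_{C^m}\le L,\qquad w\ge\frac1L,\qquad |\Theta_t(x)-\Theta_t(y)|\ge\frac{|x-y|}{L}.
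\end{equation}
These sets increase with $L$. By compactness, for given $m$ each admissible model belongs to $\cM^m_L$ for large $L$. A second model will be written $(\tH,\tw)$, with associated $\tR$ and $\tT_t$.

Displacements along the rays do not change $H$, and the labels of the particles carry no physical information. So the natural goal is to find $H$ up to relabelling. For two models in $\cM^m_L$ we put
\begin{equation}\label{eq:err}
\Psi=\tT_0^{-1}\circ\Theta_0:\Ob\to D,\qquad
\err(H,\tH)=\sup_{I\times\Ob}\big|\tH(t,\Psi x)-H(t,x)\big| ,
\end{equation}
with $\err(H,\tH)=\infty$ if $\Theta_0(\Ob)\not\subset\tT_0(D)$. The map $\Psi$ is the only possible relabelling: if $\tH(t,z)=H(t,x)$ for all $t$, then $\tT_0(z)=\Theta_0(x)$.

\subsection{Objects and textures}

Fix $0<\sigma\le1$. Let $X=X^\sigma$ be the Banach space of real functions $f\in L^1(\R^n)$ which vanish outside $\Ob$ and have finite norm
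\[\|f\|_X=\|f\|_{L^1}+\sup_{y\ne0}|y|^{-\sigma}\|f(\cdot+y)-f\|_{L^1(\R^n)} .\]
The main case is $\sigma=1$, where $X$ is the space of functions of bounded variation. For $\sigma<1$ it is the Besov space $B^\sigma_{1,\infty}$, with the same support condition.

\begin{definition}\label{def:det}
An object $f\in X$ \emph{determines the motion} if the following holds for all admissible models $(H,w)$ and $(\tH,\tw)$ and all $\tf\in X$. If $\cR f-\tR\tf$ is smooth on $I\times\R^{n-1}$, in particular if $\cR f=\tR\tf$, then there is a smooth embedding $\Psi:\Ob\to\Ob$ with
\[\tH(t,\Psi x)=H(t,x)\qquad\text{for all }(t,x)\in I\times\Ob .\]
\end{definition}

For $0<r<1$ let $N=\lceil r^{\sigma-n}\rceil$, and let $x_1,\dots,x_N$ be independent and uniformly distributed in $\Omega$. The \emph{texture of scale $r$} is the random function
\[u_r=\sum_{j=1}^N\one_{B_j},\qquad B_j=B(x_j,r)\cap\Omega .\]
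Each grain $B_j$ is convex, so translating it by $y$ changes $\one_{B_j}$ by at most $Cr^{n-1}\min(|y|,r)$ in $L^1$. Hence, for every realization,
\begin{equation}\label{eq:norm}
\|u_r\|_X\le\sum_j\|\one_{B_j}\|_X\le C_0,
\end{equation}
where $C_0$ depends only on $n$. A typical ray meets about $r^{\sigma-1}$ grains. For $\sigma<1$, the grains therefore overlap heavily in every projection.

\section{Detectable motion at a single scale}\label{sec:scale}

The following estimate is the basis of all our results.

\begin{theorem}\label{thm:scale}
Let $0<\eta\le\sigma/2$, and put
\[\gamma=\frac{\eta}{2n+12},\qquad m=\Big\lceil\frac{(n+1)(n+2)}{\gamma}\Big\rceil .\]
For each $L\ge1$ there are $C,r_0>0$ such that the following holds. Let $r<r_0$, $r^\gamma\le a\le1$ and $\|f_0\|_X\le L$. Then, with probability at least $1-Cr^\gamma$, the object $f=f_0+au_r$ has this property.

Whenever $(H,w),(\tH,\tw)\in\cM^m_L$, $\|\tf\|_X\le L$, $\|q\|_{C^m(I\times\R^{n-1})}\le L$ and
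\begin{equation}\label{eq:misfit}
\|\cR f-\tR\tf-q\|_{L^1}\le r^{\frac{1+\sigma}2+\eta},
\end{equation}
we have
\[\err(H,\tH)\le Cr^{1-\eta}\qquad\text{and}\qquad\sup_{x\in\Ob}\dist(\Psi x,\Omega)\le Cr^\gamma .\]
\end{theorem}

The proof is given in the appendix.

\begin{remark}
The exceptional event depends on neither model, and the competitor $\tf$ need not consist of grains. If $f_0$ is piecewise constant, so is $f$. For $\sigma=1$ the theorem then says that any explanation of the data with comparable total variation reproduces the tracks with an error almost as small as the grain size. The function $q$ allows an unknown smooth background in the data.
\end{remark}

Here is the idea. We test the data with a function that oscillates at scale $r$ across the true tracks of the grains. Under the true model, its backprojection focuses on the grains, and the pairing has size about $r^\sigma$. If no competing track is close to these tracks to second order, the competing backprojection is defocused and is smaller by a power of $r$. Since $\tf\in X$ has mass at most about $r^\sigma$ at this scale, it cannot produce the same pairing.

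\section{Uniqueness and stability}\label{sec:unique}

\subsection{The main theorems}

\begin{theorem}\label{thm:generic}
The objects that determine the motion contain a dense $G_\delta$ subset of $X$. The same is true in the cone of nonnegative functions in $X$.
\end{theorem}

\begin{proof}
Take $\eta=\sigma/2$ and the corresponding $\gamma$ and $m$. For positive integers $L$ and $k$, let $U_{L,k}$ be the set of $f\in X$ with the following property: if both models belong to $\cM^m_L$, $\|\tf\|_X\le L$ and $\|\cR f-\tR\tf\|_{C^m}\le L$, then $\err(H,\tH)\le1/k$ and $\Psi(\Ob)$ lies within distance $1/k$ of $\Omega$.

We claim that the interior of $U_{L,k}$ is dense. Given $f_0\in X$, apply Theorem \ref{thm:scale} with $\max(L,\|f_0\|_X)$ in place of $L$, with $a=r^\gamma$, and with $r$ small. Choose a realization $f$ which has the property stated there. By \eqref{eq:norm}, $\|f-f_0\|_X\le C_0r^\gamma$. For all models in $\cM^m_L$ we have $\|\cR g\|_{L^1}\le TL\|g\|_{L^1}$. So if $f'$ is close enough to $f$ in $X$, then \eqref{eq:misfit} holds with $q=\cR f'-\tR\tf$, and $f'\in U_{L,k}$. This proves the claim.

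By Baire's theorem, the intersection of these interiors is a dense $G_\delta$ set. Let $f$ belong to it, and let $\cR f-\tR\tf$ be smooth. This difference has compact support in $I\times\R^{n-1}$, so all the bounds above hold for some $L$. Letting $k\to\infty$ gives $\err(H,\tH)=0$ and $\Psi(\Ob)\subset\Ob$. The map $\Psi$ in \eqref{eq:err} is a smooth embedding. Since $u_r\ge0$, the same proof works in the nonnegative cone.
\end{proof}

The next theorem gives explicit objects and adds stability.

\begin{theorem}\label{thm:stability}
Let $f_0\in X$ and $0<c_0\le1$ be arbitrary, and let
\begin{equation}\label{eq:multi}
f=f_0+c_0\sum_{k=1}^\infty k^{-2}u_{2^{-k}}
\end{equation}
with independent textures. Almost surely, $f$ determines the motion and has the following property. For each $0<\beta<2/(1+\sigma)$ there is an $m$ such that, for each $L$, there are $C,\eps_0>0$ with
\begin{equation}\label{eq:stab}
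\|\cR f-\tR\tf\|_{L^1}\le\eps\le\eps_0\quad\Longrightarrow\quad\err(H,\tH)\le C\eps^\beta
\end{equation}
for all $(H,w),(\tH,\tw)\in\cM^m_L$ and all $\tf$ with $\|\tf\|_X\le L$.
\end{theorem}

\begin{proof}
Fix a rational $\eta\in(0,\sigma/2]$ and an integer $L\ge\|f_0\|_X+2C_0$. By \eqref{eq:norm}, the series \eqref{eq:multi} with its $k$th term omitted has norm at most $L$. Condition on the other textures and apply Theorem \ref{thm:scale} with $r=2^{-k}$ and $a=c_0k^{-2}$, which is allowed for large $k$. The exceptional event, defined explicitly in Section \ref{sec:prob}, has probability at most $C2^{-k\gamma}$. By the Borel--Cantelli lemma, almost surely $f$ has the property of Theorem \ref{thm:scale} at all small dyadic scales. This holds simultaneously for our countably many pairs $(\eta,L)$.

If $q=\cR f-\tR\tf$ is smooth, we let $r\to0$ and conclude that $f$ determines the motion. For \eqref{eq:stab}, put $\kappa=(1+\sigma)/2+\eta$ and choose $\eta$ with $(1-\eta)/\kappa\ge\beta$. Take $q=0$ and the smallest dyadic $r$ with $r^\kappa\ge\eps$. Then $r\le2\eps^{1/\kappa}$, so $\err(H,\tH)\le Cr^{1-\eta}\le C'\eps^\beta$.
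\end{proof}

\begin{remark}
If $f_0$ is bounded, then the object \eqref{eq:multi} is almost surely bounded. Indeed, covering $\Omega$ by cubes of side $r$ shows that some point lies in $\nu$ grains of $u_r$ with probability at most $C_\nu r^{\nu\sigma-n}$. For $\nu>n/\sigma$ this is summable over dyadic $r$.
\end{remark}

\begin{remark}
Theorem \ref{thm:stability} yields a convergence rate for joint total variation reconstruction. Let $\sigma=1$, let the true model be in $\cM^m_L$, and let the measured data be within $\eps$ of $\cR f$ in $L^1$. Minimize $\|\tf\|_X$ over all $\tf$ and all models in $\cM^m_L$ whose data are within $\eps$ of the measured ones. The truth is feasible, so approximate minimizers satisfy $\|\tf\|_X\le\|f\|_X+1$. Their tracks are therefore accurate to order $\eps^\beta$, where $\beta<1$ is arbitrary if $m$ is large.
\end{remark}

\subsection{Recovery of the object and of the flow}

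In the plane, the level curves of $H$ fix the canonical relation of $\cR$. So the visible directions and the curves that carry added artifacts, as described in \cite{HQ}, are now determined by the data, up to the relabelling $\Psi$.

To recover the values of $f$ we need injectivity for known motion. For $n=2$, this is known on $L^2$, which contains $X^1$, for models that see all directions and are analytic or sufficiently $C^k$-close to an analytic model \cite{Rab}. This includes all small deformations during a full turn. Write $\Psi_*f$ for the function $(f/|\det D\Psi|)\circ\Psi^{-1}$, extended by zero.

\begin{corollary}\label{cor:mass}
Let $f$ determine the motion, and let $(H,1)$ and $(\tH,1)$ be admissible. Then $\tH(t,\Psi x)=H(t,x)$ on $I\times\Ob$ for some smooth embedding $\Psi:\Ob\to\Ob$ if and only if $\cR f=\tR\tf$ for some $\tf\in X$. In that case, the solutions $\tf$ are exactly the elements of $\Psi_*f+\ker\tR$. In particular, $\tf=\Psi_*f$ if $\tR$ is injective on $X$.
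\end{corollary}

\begin{proof}
If $\Psi$ exists, then $\Psi_*f\in X$, and a change of variables in \eqref{eq:R} gives $\tR\Psi_*f=\cR f$. The converse is Definition \ref{def:det}.
\end{proof}

This is a criterion of the kind asked for in \cite{HQ}. For such objects, a trial motion has the correct tracks precisely when it explains the data with an object in $X$. Missing directions do not interfere with the criterion.

For incompressible motion, even the displacement along the rays can be found. Suppose the scanner is known. This means that we know the smooth maps $\pi_t$, whose fibers in $\Ob$ are chords, and a smooth geometric weight $\omega>0$. A \emph{container flow} is a smooth family of volume preserving diffeomorphisms $\Gamma_t$ of $\Ob$ with $\Gamma_0=\mathrm{id}$ and $\Gamma_t=\mathrm{id}$ on $\partial\Omega$. Its model is $H=\pi_t(\Gamma_t^{-1}x)$, $w=\omega(t,\Gamma_t^{-1}x)$. For parallel beams, $w=1$.

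\begin{corollary}\label{cor:flow}
Let $f$ determine the motion. Let $\Gamma$ and $\tG$ be container flows with admissible models, and suppose $\cR f=\tR\tf$ with $\tf\in X$. If $\cR_{H,1}$ is injective on $X$, then $\tG_t=\Gamma_t$ for all $t\in I$. If $\cR_{H,w}$ is also injective on $X$, then $\tf=f$.
\end{corollary}

\begin{proof}
Let $\Psi$ be as in Definition \ref{def:det}. For $x\in\partial\Omega$ we have $H(t,x)=\pi_t(x)=\tH(t,x)$ for all $t$, so $\Psi x=x$. It follows that $\Psi(\Omega)$ is open and closed in $\Omega$. Hence $\Psi$ is a diffeomorphism of $\Ob$. Both flows preserve volume, so
\[\cR_{H,1}\one_\Omega=\cR_{\pi,1}\one_\Omega=\cR_{\tH,1}\one_\Omega=\cR_{H,1}\big(|\det D\Psi|\one_\Omega\big).\]
By injectivity, $|\det D\Psi|=1$.

The diffeomorphism $A_t=\tG_t^{-1}\circ\Psi\circ\Gamma_t$ therefore preserves volume. It also fixes $\partial\Omega$ pointwise and satisfies $\pi_t\circ A_t=\pi_t$. So it maps each ray segment through $\Omega$ to itself, fixes the end points, and preserves the positive density induced on the segment by the volume and $\pi_t$. This forces $A_t=\mathrm{id}$. Taking $t=0$ gives $\Psi=\mathrm{id}$, and then $\tG_t=\Gamma_t$. Finally, $\cR_{H,w}(f-\tf)=0$.
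\end{proof}

\section{Examples of undetectable motion}\label{sec:examples}

In the first two examples, $(H,w)$ is any admissible model, and $\alpha\in C^\infty(I)$ vanishes near $0$ and satisfies $\alpha(T)=1$.

\begin{example}[Roughness is necessary]
Suppose $f$ is smooth and positive on a ball $B\subset\Omega$. Choose $y\in B$ and a divergence free field $V\in C_c^\infty(B;\R^n)$ with $V(y)\cdot\nabla_xH_1(T,y)\ne0$. The flow $\Phi^\lambda$ of $V/f$ preserves $f\md x$. For small $\eps>0$, the model
\[\tH(t,x)=H(t,\Phi^{\eps\alpha(t)}x),\qquad \tw(t,x)=w(t,\Phi^{\eps\alpha(t)}x)\]
is admissible, and $\tR f=\cR f$. Here $\Psi=\mathrm{id}$, but $\tH(T,y)\ne H(T,y)$. Thus a nonzero, nonnegative, piecewise smooth object never determines the motion exactly. For such objects, one can only expect an approximate statement like Theorem \ref{thm:scale}.
\end{example}

\begin{example}[The exponent]
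Let $\sigma=1$, $\tf=f$, $\tw=w$ and $\tH=H+\eps\alpha(t)e_1$. Then $\Psi=\mathrm{id}$ and $\err(H,\tH)\ge\eps$. In the coordinates $\Theta_t$, the projection $\cR f(t,\cdot)$ is the integral of a function of bounded variation over the last variable. So its variation is bounded uniformly in $t$. Since $\tR f(t,s)=\cR f(t,s-\eps\alpha(t)e_1)$, we get $\|\cR f-\tR f\|_{L^1}\le C\eps$. Hence \eqref{eq:stab} fails for every $\beta>1$.
\end{example}

Finally, the analogue of Theorem \ref{thm:generic} is false in $L^2$-Sobolev spaces. On short time intervals, every nearby motion explains the data up to a smooth error.

\begin{proposition}
Let $n=2$, $\nu\in\R$ and $t_0\in(0,T)$, and let $f\in W^{\nu,2}(\R^2)$ have compact support in $\Omega$. Let $(H,w)$ and $(\tH,\tw)$ be admissible, with $\Theta_{t_0}(\supp f)\subset\tT_{t_0}(\Omega)$. Then there are an open interval $J\ni t_0$ and an $\tf\in W^{\nu,2}(\R^2)$ with compact support in $\Omega$ such that $\cR f-\tR\tf$ is smooth on $J\times\R$.
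\end{proposition}

\begin{proof}
As in \cite[Section 3]{HQ}, $\tR$ is an elliptic Fourier integral operator of order $-1/2$ with canonical relation
\[\big\{\big(t,\tH,\lambda(\mathrm{d}s-\partial_t\tH\,\mathrm{d}t);\ z,\lambda\,\mathrm{d}_z\tH\big):\lambda\ne0\big\},\]
and likewise for $\cR$. By Hypothesis \ref{hyp}, the left projection is an embedding and the direction of $\mathrm{d}_z\tH$ turns with nonzero speed. So for $t$ in a short open interval $J'\ni t_0$ and $z\in\Omega$, the relation is a canonical graph with range
\[\big\{(t,s,\lambda(\mathrm{d}s-v\,\mathrm{d}t)):t\in J',\ (s,v)\in\tT_t(\Omega),\ \lambda\ne0\big\}.\]
Let $\chi(t)$ be a cutoff with small support which equals one on an interval $J\ni t_0$. Then $\chi\cR f$ has compact support, belongs to $W^{\nu+1/2,2}$, and has its wavefront set in this range. We obtain $\tf$ by applying to it a properly supported microlocal right parametrix of $\tR$, which has order $1/2$ \cite{Hor}.
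\end{proof}

\section{Conclusion and Outlook}

A single dynamic scan of a generic object of bounded variation determines the projection of an arbitrary smooth motion satisfying the Bolker condition. For randomly textured objects, it does so with almost Lipschitz stability. Thus total variation, which is usually introduced to control noise, also makes the motion identifiable.

Several questions remain. We have not recovered the weight $w$, which is needed to obtain the values of $f$ for general compressible motions. The constants in Theorem \ref{thm:scale} are far from practical, and our proof does not provide an efficient algorithm for the nonconvex joint reconstruction. It would also be useful to know what survives when the Bolker condition fails.

\appendix
\section{Appendix: proof of Theorem \ref{thm:scale}}

\subsection{Notation}

The constants $c,C>0$ depend only on $n,T,\Omega,\sigma,\eta$ and $L$, and $r$ is small in terms of these. All models belong to $\cM^m_L$. Put
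\[\tau=r^\gamma,\qquad \ell=r/\tau,\qquad d=r^{1-\eta}.\]
Then $r\ll\ell\ll d\ll\tau$, and the choice of $\gamma$ and $m$ gives
\begin{equation}\label{eq:powers}
r^{\eta/2}=\tau^{n+6},\qquad r^\sigma\le\tau^{2n+12},\qquad \tau^{m-2}\le r^{n+2}.
\end{equation}

A \emph{window} is a set $J\times B(x_0,\tau)$ with $J=[t_0-\tau,t_0+\tau]\subset I$ and $B(x_0,2\tau)\subset\Omega$. Fix an even function $\chi_0\in C_c^\infty(-1,1)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-\frac12,\frac12]$. The cutoffs of the window are
\[\chi(t)=\chi_0\big((t-t_0)/\tau\big),\qquad\rho(y)=\chi_0\big(|y-x_0|/\tau\big).\]

Let $\zeta_0=1/(2L)$, and let $E\subset\R^{n-1}$ be the ball with center $\zeta_0e_1$ and radius $\delta\zeta_0$. The number $\delta\in(0,\frac12)$ will be small in terms of $n$ and $L$. Fix $b\in C_c^\infty(E)$ with $b\ge0$ and $\int b=1$, and put
\[\psi(s)=\int e^{i\zeta\cdot s}b(\zeta)\md\zeta .\]
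This is a Schwartz function, and all its moments vanish.

We write $g^\ell$ for the convolution of $g$ with a standard mollifier supported in $B(0,\ell)$. For $g\in X$, the function $g^\ell$ is supported in the interior of $D$, and
\begin{equation}\label{eq:moll}
\|g-g^\ell\|_{L^1}\le\ell^\sigma\|g\|_X,\qquad\|\partial^\alpha g^\ell\|_{L^1}\le C_\alpha\ell^{-|\alpha|}\|g\|_X .
\end{equation}

We use integration by parts in the following form. Let $A$ have compact support. Suppose that on this support the real phase $\Phi$ satisfies $|\nabla\Phi|\ge c\lambda$, and that its derivatives of orders $1,\dots,k+1$ are at most $C\lambda$. Then
\begin{equation}\label{eq:ns}
\Big|\int Ae^{i\Phi}\Big|\le C'\lambda^{-k}\sum_{|\alpha|\le k}\|\partial^\alpha A\|_{L^1}.
\end{equation}
Note also that, by \eqref{eq:class}, all singular values of $D\Theta_t$ are at least $1/L$.

\subsection{Focusing and defocusing}

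\begin{lemma}\label{lem:low}
For $g\in X$, $t\in I$ and $s\in\R^{n-1}$,
\[\Big|\int g^\ell(x)\,w(t,x)\,\psi\Big(\frac{H(t,x)-s}r\Big)\md x\Big|\le Cr^{n+2}\|g\|_X,\qquad
\Big|\int\rho(y)\,\psi\Big(\frac{s-H(t,y)}r\Big)\md y\Big|\le Cr^{n+2}.\]
\end{lemma}

\begin{proof}
Insert the definition of $\psi$. For $\zeta\in E$ we have $|\nabla_x(\zeta\cdot H)|=|D\Theta_t^T(\zeta,0)|\ge c$. Apply \eqref{eq:ns} with $\lambda=1/r$ and $k=m-1$. Each derivative of either amplitude costs at most $C/\ell$, so we gain the factor $(r/\ell)^{m-1}=\tau^{m-1}\le r^{n+2}$.
\end{proof}

The next lemma describes the backprojection of a true track under the true model.

\begin{lemma}\label{lem:focus}
For $x,y\in D$ let
\[K_y(x)=\int\chi(t)\,w(t,x)\,\psi\Big(\frac{H(t,x)-H(t,y)}r\Big)\md t .\]
Then $\Real K_y(x)\ge c\tau$ for $|x-y|\le r$, and for all $x,y\in D$,
\[|K_y(x)|\le C\big(1+|x-y|/\ell\big)^{-n-1}.\]
\end{lemma}

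\begin{proof}
Put $\Delta(t)=H(t,x)-H(t,y)$ and $R=|x-y|$. The derivatives of $\Delta$ of orders $0,\dots,m-1$ are bounded by $LR$. If $R\le r$, then $|\zeta\cdot\Delta|/r\le1$ for $\zeta\in E$. Hence $\Real\psi(\Delta/r)\ge\cos1$, which gives the lower bound.

By \eqref{eq:class}, one of $|\Delta(t_0)|$ and $|\Delta_1'(t_0)|$ is at least $R/(2L)$. Since $\tau$ is small, the same quantity is at least $R/(4L)$ throughout $J$. In the first case, the upper bound follows from the decay of $\psi$. In the second case, for small $\delta$,
\[|\zeta\cdot\Delta'(t)|\ge\zeta_0\big(R/(4L)-\delta LR\big)\ge cR\qquad(t\in J,\ \zeta\in E).\]
Now \eqref{eq:ns}, applied in $t$ with $\lambda=R/r$ and $k=n+1$, gives the bound $C(r/(\tau R))^{n+1}=C(\ell/R)^{n+1}$. Together with $|K_y|\le C$, this proves the lemma.
\end{proof}

We now compare the true tracks with an arbitrary curve $h$. Write $\jet_th=(h(t),h'(t),h''(t))$.

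\begin{lemma}\label{lem:defocus}
Let $h:I\to\R^{n-1}$ and $v:I\to\R$ have $C^m$ norm at most $L$, and let
\begin{equation}\label{eq:G}
G(y)=\rho(y)\int\chi(t)\,v(t)\,\psi\Big(\frac{h(t)-H(t,y)}r\Big)\md t .
\end{equation}
Then $|\int G|\le Cr^{n+2}$ and $\int|G|^2\le Cr^n$. If moreover
\begin{equation}\label{eq:apart}
|\jet_th-\jet_tH(\cdot,y)|\ge d/2\qquad\text{for all }(t,y)\in J\times B(x_0,\tau),
\end{equation}
then $|G|\le Cr^{\eta/2}$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:low}. For the second, we use the standard $L^2$ argument for oscillatory integrals with nondegenerate phase. We have
\[\int|G|^2\le C\int_{J\times E}\int_{J\times E}\Big|\int\rho^2e^{-i\Phi}\md y\Big|\md t'\md\zeta'\md t\md\zeta,
\qquad\Phi=\frac{\zeta\cdot H(t,y)-\zeta'\cdot H(t',y)}r .\]
Put $\lambda=(|t-t'|+|\zeta-\zeta'|)/r$. Taylor expansion in $t$ gives
\[r\nabla_y\Phi=D\Theta_t(y)^T\big(\zeta-\zeta',\ \zeta_0(t-t')\big)+O\big(L(\delta+\tau)\zeta_0|t-t'|\big).\]
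For small $\delta$ and $\tau$, it follows that $|\nabla_y\Phi|\ge c\lambda$. The $y$-derivatives of $\Phi$ of orders $1,\dots,n+2$ are at most $C\lambda$. By \eqref{eq:ns}, the inner integral is at most $C\tau^n(1+\tau\lambda)^{-n-1}$. Integrating over the $n$ variables $(t',\zeta')$ gives $C\tau^n\ell^n=Cr^n$, and $J\times E$ has bounded measure.

Now assume \eqref{eq:apart} and fix $y\in B(x_0,\tau)$. Let $p$ be the Taylor polynomial of degree $m-1$ of $h-H(\cdot,y)$ at $t_0$. On $J$, the remainder and its first two derivatives are at most $C\tau^{m-2}\le r$. Therefore $|\jet_tp|\ge d/4$ on $J$, and
\[|G(y)|\le C\int_J\big(1+|p(t)|/r\big)^{-1}\md t .\]
The interval $J$ is covered by the sets $\{t\in J:|p_i^{(k)}(t)|\ge cd\}$ with $1\le i\le n-1$ and $k=0,1,2$. Each of them is a union of at most $2m$ intervals.

On any such interval, the set where $|p_i|\le\lambda$ has measure at most $C(\lambda/d)^{1/2}$, for every $\lambda>0$. For $k=2$ this follows from strong convexity of $\pm p_i$. For $k=1$ the measure is at most $\min(C\lambda/d,2)$. For $k=0$ the set is empty unless $\lambda\ge cd$. Consequently,
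\[|G(y)|\le C\sum_{\nu\ge0}2^{-\nu}\,\big|\{t\in J:|p(t)|\le2^\nu r\}\big|\le C(r/d)^{1/2}=Cr^{\eta/2}.\qedhere\]
\end{proof}

\subsection{The good event}\label{sec:prob}

Let $f_j=f-a\one_{B_j}$. This function is independent of $x_j$, and $\|f_j\|_X\le L+C_0$. Put
\[Y=\sum_{j=1}^N\int|f_j-f_j^\ell|(x)\,\big(1+|x-x_j|/\ell\big)^{-n-1}\md x .\]

\begin{lemma}\label{lem:prob}
With probability at least $1-C\tau$, the following statements hold for all windows and all models in $\cM^m_L$.
\begin{enumerate}
\item[(a)] The ball $B(x_0,\tau/2)$ contains at least $cN\tau^n$ of the points $x_j$.
\item[(b)] $Y\le r^{2\sigma}\tau^{-n-2}$.
\item[(c)] Every function \eqref{eq:G} which satisfies \eqref{eq:apart} obeys $|\sum_jG(x_j)|\le C\tau^{-2}r^{\eta/2}$.
\item[(d)] For all $t\in I$ and $s\in\R^{n-1}$, we have $\big|\sum_j\rho(x_j)\,\psi\big((s-H(t,x_j))/r\big)\big|\le C\tau^{-2}r^{(\sigma-1)/2}$.
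\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each such ball contains a cube of a fixed grid with side $\tau/(4\sqrt n)$. At most $C\tau^{-n}$ of these cubes lie in $\Omega$. By Chebyshev's inequality, a given one contains less than half its expected number of points with probability at most $C/(N\tau^n)$. Since $N\ge1/r$, the total probability is at most $Cr\tau^{-2n}\le C\tau$.

(b) Integrate first over $x_j$ and use \eqref{eq:moll}. This gives $\mathbb{E}Y\le CN\ell^{n+\sigma}\le Cr^{2\sigma}\tau^{-n-1}$. Now apply Markov's inequality.

(c) and (d). In (d) we may assume $|s|\le L+1$, since otherwise each term is at most $Cr^{n+1}$. In both cases we must then bound $\sum_jF(x_j)$ for a family of functions $F$ on $\Omega$ satisfying
\begin{equation}\label{eq:family}
|F|\le C\Lambda,\qquad N\int|F|^2\le C\Lambda^2,\qquad N\Big|\int F\Big|\le C\Lambda .
\end{equation}
For (c), take $\Lambda=r^{\eta/2}$. Then \eqref{eq:family} follows from Lemma \ref{lem:defocus} and $Nr^n\le2r^\sigma\le2r^\eta$. For (d), take $\Lambda=r^{(\sigma-1)/2}\ge1$. Using $\Theta_t$ as coordinates gives $\int|F|^2\le Cr^{n-1}$, and Lemma \ref{lem:low} bounds the mean.

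For a fixed $F$, Bernstein's inequality \cite[Lemma 2.2.9]{VW}, applied to the real and imaginary parts, gives
\begin{equation}\label{eq:bern}
\mathbb{P}\Big(\Big|\sum_j\big(F(x_j)-\mathbb{E}F(x_j)\big)\Big|>\Lambda\tau^{-2}\Big)\le4\exp(-c\tau^{-2}).
\end{equation}

To make this uniform, we use the Kolmogorov--Tikhomirov entropy bound \cite[Theorem 2.7.1]{VW}. It states that a bounded subset of $C^m$ on a convex body in $\R^k$ can be covered by $\exp(C\eps^{-k/m})$ sets of diameter $\eps$ in the supremum norm. The parameters of $F$ are $H$, which has $n+1$ variables, possibly $h$ and $v$, and finitely many bounded real numbers. Take $\eps=r^{n+2}$. By the choice of $m$, we have $\eps^{-(n+1)/m}\le1/\tau$. So the parameter set is covered by $\exp(C/\tau)$ cells of diameter $\eps$.

From each cell that contains a member of the family, choose one such member. Two members from the same cell differ by at most $C\eps/r=Cr^{n+1}$ uniformly. Their sums over the $N$ points thus differ by at most $Cr\le C\Lambda$. The union of the events \eqref{eq:bern} for the chosen members has probability at most $4\exp(C/\tau-c/\tau^2)\le C\tau$. Outside this union, \eqref{eq:family} gives the asserted bounds for the whole family.
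\end{proof}

From now on we fix a realization with properties (a)--(d), together with two models and functions $\tf$ and $q$ as in Theorem \ref{thm:scale}.

\subsection{Every window contains a matching track}

On $I\times\Ob$ define
\[\mu(t,y)=\min_{z\in\Ob}\big|\jet_t\tH(\cdot,z)-\jet_tH(\cdot,y)\big| .\]
This function is Lipschitz with constant $C$.

\begin{lemma}\label{lem:match}
Every window contains a point at which $\mu\le d$.
\end{lemma}

\begin{proof}
Suppose that $\mu>d$ on some window. We test the data with
\[\phi(t,s)=\chi(t)\sum_j\rho(x_j)\,\psi\Big(\frac{s-H(t,x_j)}r\Big).\]

\emph{The true data.} Write $f=a\one_{B_j}+(f_j-f_j^\ell)+f_j^\ell$ in the $j$th term of
\[\langle\cR f,\phi\rangle=\sum_j\rho(x_j)\int fK_{x_j}\md x .\]
If $\rho(x_j)\ne0$, then $B_j$ is a full ball. By Lemma \ref{lem:focus} and (a), the first parts contribute a real part of at least $c\,a\tau r^n\cdot N\tau^n\ge c\tau^{n+2}r^\sigma$. By Lemma \ref{lem:focus}, the second parts contribute at most $CY$ in absolute value. By Lemma \ref{lem:low}, the third parts contribute at most $CNr^{n+2}\le Cr^{\sigma+2}$. With (b) and \eqref{eq:powers}, we obtain
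\begin{equation}\label{eq:lower}
\Real\langle\cR f,\phi\rangle\ge r^\sigma\big(c\tau^{n+2}-Cr^\sigma\tau^{-n-2}-Cr^2\big)\ge c'r^\sigma\tau^{n+2}.
\end{equation}

\emph{The competing data.} Let $G_z$ be the function \eqref{eq:G} with $h=\tH(\cdot,z)$ and $v=\tw(\cdot,z)$. Then
\[\langle\tR\tf,\phi\rangle=\int\tf(z)\sum_jG_z(x_j)\md z .\]
By Lemma \ref{lem:low} for the model $(\tH,\tw)$, the part $\tf^\ell$ contributes at most $Cr^{\sigma+2}$. The part $\tf-\tf^\ell$ is supported within distance $\ell$ of $\Omega$. For such $z$, condition \eqref{eq:apart} holds, because $\mu>d$ on the window and $C\ell\le d/2$. So (c) and \eqref{eq:moll} give
\begin{equation}\label{eq:upper}
|\langle\tR\tf,\phi\rangle|\le C\ell^\sigma\tau^{-2}r^{\eta/2}+Cr^{\sigma+2}\le Cr^\sigma\tau^{n+3}.
\end{equation}

\emph{The errors.} Since the moments of $\psi$ vanish, Taylor expansion of $q$ in $s$ gives $|\langle q,\phi\rangle|\le CNr^{n+2}\le Cr^{\sigma+2}$. By \eqref{eq:misfit} and (d),
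\[|\langle\cR f-\tR\tf-q,\phi\rangle|\le Cr^{\frac{1+\sigma}2+\eta}\,\tau^{-2}r^{\frac{\sigma-1}2}=Cr^{\sigma+\eta}\tau^{-2}.\]
Both terms are at most $Cr^\sigma\tau^{n+3}$. Combining them with \eqref{eq:lower} and \eqref{eq:upper} gives $c'\tau^{n+2}\le C\tau^{n+3}$, which is false for small $r$.
\end{proof}

\subsection{End of the proof}

Since $\Omega$ is convex, each point of $I\times\Ob$ lies within distance $C\tau$ of a window. By Lemma \ref{lem:match}, it lies within distance $C\tau$ of the set $S=\{\mu\le d\}$. In particular, $\mu\le C\tau$ everywhere.

Fix $(t,x)\in I\times\Ob$, and let $z\in\Ob$ attain the minimum in $\mu(t,x)$. Then
\begin{equation}\label{eq:close}
|\tT_t(z)-\Theta_t(x)|+|\partial_t\tT_t(z)-\partial_t\Theta_t(x)|\le C\mu(t,x).
\end{equation}
The map $\tT_t$ is open on $B(z,1/L)$, and it sends the boundary of this ball to points at distance at least $1/L^2$ from $\tT_t(z)$. So the image of the ball contains $B(\tT_t(z),1/L^2)$, and hence contains $\Theta_t(x)$. Thus
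\[Z(t,x)=\tT_t^{-1}(\Theta_t(x))\]
is a well defined interior point of $D$, and $|Z(t,x)-z|\le C\mu(t,x)\le C\tau$. As $\Psi=Z(0,\cdot)$, this proves the second assertion of the theorem.

By the implicit function theorem and \eqref{eq:class}, $\|Z\|_{C^{m-1}}\le C$. Let $F=\partial_tZ$. Differentiating $\tT_t(Z)=\Theta_t(x)$ gives
\[D\tT_t(Z)\,F=\partial_t\Theta_t(x)-(\partial_t\tT_t)(Z).\]
By \eqref{eq:close} and the bound on $|Z-z|$, we have $|F|\le C\mu$. Therefore $|F|\le Cd$ on $S$, and
\[\|F\|_\infty\le Cd+C\tau\|\nabla F\|_\infty .\]
On the convex body $I\times\Ob$ we have the standard interpolation inequality
\[\|\nabla F\|_\infty\le C\big(\lambda^{-1}\|F\|_\infty+\lambda^{m-3}\|F\|_{C^{m-2}}\big),\qquad0<\lambda\le1 .\]
It follows from Taylor's formula and the equivalence of norms on polynomials, applied on a ball of radius $c\lambda$ in the body near the given point. Choose $\lambda=C'\tau$ with $C'$ so large that the term containing $\|F\|_\infty$ can be absorbed. This yields $\|F\|_\infty\le C(d+\tau^{m-2})\le Cd$.

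Finally, $H(t,x)=\tH(t,Z(t,x))$, and so
\[|H(t,x)-\tH(t,\Psi x)|\le L\,|Z(t,x)-Z(0,x)|\le LT\|F\|_\infty\le Cr^{1-\eta}.\]
This completes the proof of Theorem \ref{thm:scale}. \qed

\end{document}
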